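\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\barO}{\overline{\Omega}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{Global solutions beyond complete damage\\ for Fr\'emond's model in elastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fr\'emond's system for irreversible damage in a linearly elastic body driven by a boundary displacement. The displacement is a vector, the stiffness vanishes at complete damage, and no regularizing term is added. We show that the evolution continues for all times after the material has broken. In two dimensions the damage variable stays continuous, the system holds in the strong sense in the whole unbroken region, and the broken set carries no traction. In higher dimensions we obtain global weak solutions.
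\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K86, 35B65, 35J70, 35Q74, 74R05.

\section{Introduction}

Let a linearly elastic body occupy a bounded domain $\Omega\subset\RR^d$. In the theory of Fr\'emond and Nedjar \cite{Fre,FN}, its state is described by the displacement $u$ and by a damage variable $z\in[0,1]$. The material is intact where $z=1$ and {\sl completely damaged}\/ where $z=0$. With normalized constants, the quasi-static system reads
\begin{align}
 &-\dive\sigma=0,\qquad \sigma=\CC(z)\eps(u),\label{eq:u}\\
 &\alpha(z_t)+z_t-\Delta z+\psi'(z)\ni-\tfrac12\CC'(z)\eps(u):\eps(u).\label{eq:z}
\end{align}
Here $\eps(u)$ is the symmetric gradient, $\psi$ is a configuration potential, and the elastic tensor satisfies $\CC(0)=0$. The graph $\alpha=\partial I_{(-\infty,0]}$ expresses irreversibility: $\xi\in\alpha(z_t)$ means that $z_t\le0$, $\xi\ge0$ and $\xi z_t=0$. The flow rule \eqref{eq:z} applies in the {\sl sound region}\/ $\{z>0\}$. At a point where $z$ has reached $0$, it stays equal to $0$ and the stress vanishes. The energy of the system is
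\begin{equation}\label{energy}
 \calE(t)=\int_{\{z(t)>0\}}\frac12\CC(z)\eps(u):\eps(u)+\io\Big(\frac12|\nabla z|^2+\psi(z)\Big).
\end{equation}

The model is meant to describe failure, but its existence theory stops before the first point fails. Local solutions were found in one dimension in \cite{FKS}; see also \cite{BS}. Akagi and Schimperna \cite{AS} proved local well-posedness in three dimensions without regularizing terms, for a scalar displacement and for $z_0$ close to $1$ in $H^2$. They suggest that a different model may be needed once a macroscopic fracture has appeared.

The available global results do concern different models. Rate-independent complete damage is treated in \cite{BMR,Mi} in terms of energies and stresses. The rate-dependent system of \cite{RR} contains inertia, viscosity and a gradient energy that makes $z$ continuous, and the one of \cite{BFS} is reversible. The closest work is that of Heinemann and Kraus \cite{HK}. They replace the Laplacian by the $p$-Laplacian with $p>d$, discard the fragments that lose contact with the Dirichlet boundary, and interpret \eqref{eq:z} weakly, as a one-sided variational inequality together with an energy inequality. When a positive residual stiffness is kept, global results with the Laplacian are known in the plane; see \cite{KRZ,Ne}.

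There are three obstacles for \eqref{eq:u}--\eqref{eq:z} itself. First, the energy does not control $z$ in the uniform norm. The sound region therefore need not be open, and Korn's inequality is not available in it. Second, the right-hand side of \eqref{eq:z} is only bounded in $L^1$, and irreversibility preserves every irregularity of $z$. Approximate solutions might develop many tiny broken spots which disappear in the limit but keep pulling $z$ down. Third, elastic energy may be lost suddenly when a ligament snaps. After such a loss, an energy inequality starting from $t=0$ no longer determines the flow rule.

Our main result overcomes these obstacles in plane elasticity. For data of any size and on any time interval, we construct a solution with continuous $z$ which satisfies \eqref{eq:z} almost everywhere in the sound region and has locally bounded strain there. Thus, apart from corners of the domain and points where the boundary condition changes type, {\sl complete damage is the only singularity, and the model continues through it}. In every dimension, including $d=3$, the same construction gives a global weak solution. We do not prove the pointwise flow rule for $d\ge3$. To our knowledge, these are the first existence results for the unregularized irreversible system that go past complete damage.

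The core of the proof is a minimum principle for $z$ which is uniform in the residual stiffness. It says that if the averages of $z$ around a point are bounded below over a sufficiently long, but finite, range of scales, then $z$ is bounded below near that point. It rests on a decay estimate for the elastic energy which tolerates broken spots of arbitrary shape. Several tools come from elsewhere. The decay estimate combines hole filling \cite{Wi} with a good circle and a grid refining towards it, an idea of Conti, Focardi and Iurlano \cite{CFI}, and with an elementary variant of the Korn--Poincar\'e inequality of \cite{CCF}. The use of the Lewy--Stampacchia inequality for irreversible diffusion is due to Akagi and Kimura \cite{AK}. We also use a point selection argument as in \cite{Sc}.

Section~\ref{sec:main} contains the assumptions and the statements. In Section~\ref{sec:proofs} we estimate the solutions of a truncated system and pass to the limit. These solutions are constructed in Section~\ref{sec:appro}.

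\section{Main results}\label{sec:main}

Let $\Gamma=\partial\Omega$, with outer normal $n$. Let $T>0$ be arbitrary and set $Q=(0,T)\times\Omega$. We complement \eqref{eq:u}--\eqref{eq:z} with
\[
 u=b\ \text{ on }\Gamma_D,\qquad \sigma n=0\ \text{ on }\Gamma\setminus\Gamma_D,\qquad
 \partial_nz=0\ \text{ on }\Gamma,\qquad z|_{t=0}=z_0.
\]
We write $H=L^2(\Omega)$, with norm $\|\cdot\|$ also for vectors and tensors, $V=H^1(\Omega)$, and $V_D=\{v\in H^1(\Omega;\RR^d):v=0\text{ on }\Gamma_D\}$. For $v\in V$, the statement $\Delta v\in H$ always includes the Neumann condition: it means that $\io\nabla v\cdot\nabla\varphi=-\io\varphi\Delta v$ for all $\varphi\in V$. Elastic tensors are symmetric operators on symmetric matrices and are ordered as quadratic forms. A {\sl rigid motion}\/ is an affine map $a$ with $\eps(a)=0$.

\begin{assumption}\label{assum}
(A1)~~$\Omega\subset\RR^d$, $d\ge2$, is a bounded connected Lipschitz domain, and $\Gamma_D\subset\Gamma$ is nonempty and relatively open. If $d=2$, there is a finite set $\Sigma\subset\Gamma$, possibly empty, which contains the relative boundary of $\Gamma_D$ and outside which $\Gamma$ is smooth.

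\smallskip\noindent
(A2)~~$\psi$ and $\CC$ are of class $C^1$ on $[0,1]$, $\CC(0)=0$, and for some $c_0>0$
\[
 0<\CC(r)\le c_0\,r\,\CC'(r)\qquad\text{for all }r\in(0,1].
\]
(A3)~~$b\in C^1([0,T];C^2(\barO;\RR^d))$.

\smallskip\noindent
(A4)~~$z_0\in V$, $\Delta z_0\in L^\infty(\Omega)$, $\inf z_0>0$ and $z_0\le1$.
\end{assumption}

Condition (A2) allows $\CC(r)=r^q\CC_0$ for any $q\ge1$ and any positive definite $\CC_0$. This includes Fr\'emond's law $q=1$ and the Ambrosio--Tortorelli law $q=2$ without residual stiffness. We load the body through $b$, rather than by a volume force as in \cite{AS}, because a volume force cannot be balanced in a region where the stress vanishes.

Equilibrium and the energy inequality will take the form
\begin{gather}
 \io\sigma(t):\eps(v)=0\qquad\text{for all }v\in V_D,\label{equil}\\
 \calE(t)+\int_s^t\|z_t\|^2\le\calE(s)+\int_s^t\!\!\io\sigma:\eps(b_t),\label{enin}
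\end{gather}
where $\sigma=\CC(z)\eps(u)$ in $\{z>0\}$ and $\sigma=0$ elsewhere. In all dimensions we will have
\begin{equation}\label{reg:z}
 z\in H^1(0,T;H)\cap L^\infty(0,T;V),\qquad 0\le z\le1,\qquad z_t\le0,\qquad z(0)=z_0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d=2$, let Assumption~\ref{assum} hold, and set $\Omega_*=\barO\setminus\Sigma$. There is a triple $(u,z,\xi)$ with the following properties.
\begin{itemize}
\item[\rm(i)] The function $z$ satisfies \eqref{reg:z} and is continuous on $[0,T]\times\Omega_*$. In particular, $\calO=\{(t,x)\in[0,T]\times\Omega_*:z(t,x)>0\}$ and its time sections $\calO_t$ are relatively open.
\item[\rm(ii)] We have $\xi,\eps(u)\in L^\infty_{\rm loc}(\calO)$ and $z_t,D^2z\in L^q_{\rm loc}(\calO)$ for all $q<\infty$. Almost everywhere in $\calO$,
\begin{equation}\label{flow}
 \xi+z_t-\Delta z+\psi'(z)=-\tfrac12\CC'(z)\eps(u):\eps(u),\qquad\xi\in\alpha(z_t).
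\end{equation}
Moreover, $\partial_nz=0$ on $\Gamma\cap\calO_t$ for a.e.~$t$.
\item[\rm(iii)] For every $t\in[0,T]$ we have $u(t)\in C^1(\calO_t;\RR^2)$, $u(t)=b(t)$ on $\Gamma_D\cap\calO_t$, $\sigma(t)\in H$, and \eqref{equil} holds.
\item[\rm(iv)] For a.e.~$t$ the broken set is traction free: $\int_{\calO_t}\sigma(t):\eps(v)=0$ for every bounded $v\in H^1_{\rm loc}(\calO_t;\RR^2)$ such that $v=0$ on $\Gamma_D\cap\calO_t$ and $\int_{\calO_t}\CC(z(t))\eps(v):\eps(v)<\infty$.
\item[\rm(v)] Inequality \eqref{enin} holds for $s=0$ and for a.e.~$s\in(0,T)$, and for every $t\in[s,T]$.
\end{itemize}
If $\Sigma=\emptyset$ and $\CC'$, $\psi'$ are Lipschitz, then {\rm(i)--(iii)} determine the solution uniquely until the first time at which $z$ vanishes somewhere.
\end{theorem}

The test functions in (iv) may jump across the broken set. No fragment is discarded; on a fragment detached from $\Gamma_D$, any rigid motion may be added to $u$.

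Complete damage does occur. For instance, let $\CC(r)=r\CC_0$, $\Gamma_D=\Gamma$, $\Sigma=\emptyset$ and $b=Mx$, where $M$ is symmetric and $\nu:=\frac12\CC_0M:M-\max|\psi'|>0$. As long as $z>0$ on $\barO$, the mean of $\eps(u)$ is $M$. Then \eqref{flow} and Jensen's inequality give $\io z_t\le-\nu|\Omega|$, so $z$ vanishes somewhere no later than $t=1/\nu$.

For $d\ge3$ we do not know that the sound region is open, so we define the strain along segments, in the spirit of \cite{DM}. Fix $t$. A segment $[x,y]\subset\RR^d$ is called {\sl sound}\/ if it does not meet $\Gamma\setminus\Gamma_D$ and $z(t)$ is bounded away from zero on $[x,y]\cap\Omega$. Let $u$ and $e$ be a measurable vector field and a measurable symmetric tensor field on $\{z(t)>0\}$. Set $v=u-b(t)$ and $\hat e=e-\eps(b(t))$ there, and $v=0$, $\hat e=0$ outside $\Omega$. We say that $\eps(u)=e$ and $u=b$ on $\Gamma_D$ {\sl along segments}\/ if
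\begin{equation}\label{slice}
 (v(y)-v(x))\cdot(y-x)=\int_0^1\hat e(x+s(y-x))(y-x)\cdot(y-x)\,ds
\end{equation}
for a.e.~pair $(x,y)$ such that $[x,y]$ is sound. This excludes jumps of $u$ inside the sound region.

\begin{theorem}\label{thm:weak}
Let $d\ge2$ and let Assumption~\ref{assum} hold. There are $z$ satisfying \eqref{reg:z} and a measurable field $e$ on $\{z>0\}$, with $\CC'(z)e:e$ integrable, such that the following holds. For every $t\in[0,T]$ there is $u(t)$ with $\eps(u(t))=e(t)$ and $u(t)=b(t)$ on $\Gamma_D$ along segments. For every $t$, \eqref{equil} holds, and so does \eqref{enin} with $s=0$. Finally,
\begin{equation}\label{onesided}
 \iint_Q(z_t\varphi+\nabla z\cdot\nabla\varphi)+\iint_{\{z>0\}}\Big(\psi'(z)+\frac12\CC'(z)e:e\Big)\varphi\le0
\end{equation}
for all nonnegative $\varphi\in L^2(0,T;V)\cap L^\infty(Q)$ which vanish a.e.~on $\{z=0\}$.
\end{theorem}

The pair \eqref{onesided}, \eqref{enin} is a weak form of \eqref{eq:z} of the kind used in \cite{HK,RR}.

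\section{Proofs}\label{sec:proofs}

We begin with a nondegenerate system. It is posed on $(0,T')$, where $T'=T+1$ and $b$ has been extended so that (A3) still holds. For $\eta\in(0,1/2]$ let
\[
 T_\eta(r)=\begin{cases}0&\text{if }r\le0,\\ r^2/(4\eta)&\text{if }0\le r\le2\eta,\\ r-\eta&\text{if }r\ge2\eta.\end{cases}
\]
Given also $k\ge1$, we write $e=\eps(u)$ and
\begin{align*}
 \bA&=\CC(T_\eta(z))+\eta\exp(-t/\eta)\,\mathbb I, & \sigma&=\bA e,\\
 p&=\tfrac12T_\eta'(z)\,\CC'(T_\eta(z))e:e, & f&=T_\eta'(z)\psi'(T_\eta(z))+\min\{p,k\}.
\end{align*}
The truncated system is
\begin{align}
 &u(t)-b(t)\in V_D,\qquad \io\sigma(t):\eps(v)=0\quad\text{for all }v\in V_D,\label{tr:u}\\
 &\xi+z_t-\Delta z+f=0,\qquad\xi\in\alpha(z_t),\qquad z(0)=z_0.\label{tr:z}
\end{align}
The following result is proved in Section~\ref{sec:appro}.

\begin{proposition}\label{prop:appro}
System \eqref{tr:u}--\eqref{tr:z} has a solution with $u\in C^0([0,T'];V^d)$, $z\in H^1(0,T';H)\cap C^0([0,T'];V)$, $\Delta z\in L^2(0,T';H)$ and $0\le z\le1$. For every $t_1\in(0,T']$ it satisfies, a.e.~in $(0,t_1)\times\Omega$,
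\begin{equation}\label{LS}
 f\le\Delta z-z_t\le\max\Big\{\Delta z_0(x),\ \esssup_{0<s<t_1}f(s,x)\Big\}.
\end{equation}
\end{proposition}

It is essential that \eqref{LS} is pointwise in $x$. We set $z=z_0$ for $t<0$. Throughout this section, constants are independent of $\eta$ and $k$.

\subsection{Energy estimates}

Let $F(t)=\frac12\io\bA e:e$. Since $u(t)$ minimizes the elastic energy, comparison with $b(t)$ gives $F(t)+\|\sigma(t)\|\le c$. The tensor $\bA$ is nonincreasing in time. For $s<t$, put $\tilde e=e(s)+\eps(b(t)-b(s))-e(t)$, which is the strain of an element of $V_D$. Expanding $\frac12\io\bA(t)(e(t)+\tilde e):(e(t)+\tilde e)$ in two ways and using \eqref{tr:u}, we find
\begin{multline}\label{incr}
 F(t)-F(s)+\frac12\io\bA(t)\tilde e:\tilde e+\frac12\io(\bA(s)-\bA(t))e(s):e(s)\\
 =\io\bA(t)e(s):\eps(b(t)-b(s))+O((t-s)^2).
\end{multline}
The right-hand side is at most $c(t-s)$. Moreover,
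\[
 \sigma(s)-\sigma(t)=\bA(t)\tilde e+(\bA(s)-\bA(t))e(s)-\bA(t)\eps(b(t)-b(s)).
\]
Hence, for a suitable $c_1$, the function $G(t)=F(t)-c_1t$ is nonincreasing and
\begin{equation}\label{helly}
 \|\sigma(t)-\sigma(s)\|^2\le c\,(G(s)-G(t))\qquad\text{for }s<t.
\end{equation}

Next, write \eqref{incr} between $\tau$ and $\tau+h$, divide by $h$, integrate in $\tau$ and let $h\downarrow0$. Let $w=\frac12\eta\exp(-t/\eta)|e|^2$ be the residual energy density. Fatou's lemma yields
\[
 F(t)-F(s)+\int_s^t\!\!\io\big(p|z_t|+\eta^{-1}w\big)\le\int_s^t\!\!\io\sigma:\eps(b_t).
\]
We add \eqref{tr:z} tested by $z_t$. With $\calE_\eta=F+\io(\frac12|\nabla z|^2+\psi(T_\eta(z)))$, we obtain
\begin{equation}\label{en:eta}
 \calE_\eta(t)+\int_s^t\!\!\io\big(z_t^2+\eta^{-1}w\big)\le\calE_\eta(s)+\int_s^t\!\!\io\sigma:\eps(b_t).
\end{equation}
Consequently,
\begin{equation}\label{bounds}
 \sup_{t\le T'}\|z(t)\|_V+\|z_t\|_{L^2(0,T';H)}\le c,\qquad\iint_Qw\le c\eta.
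\end{equation}

We can now choose $k$. For fixed $\eta$, the strain given by \eqref{tr:u} depends continuously in $H$ on the pair $(t,z(t))\in\RR\times H$. By \eqref{bounds}, these pairs lie in a compact set independent of $k$. The functions $|e(t)|^2$ are therefore equi-integrable, and we fix $k=k(\eta)\ge1/\eta$ such that $\iint_Q(p-k)^+\le\eta$.

Since $\xi\ge0$, we have
\begin{equation}\label{sub}
 z_t-\Delta z\le c,\qquad z_t-\Delta z+p\le c+(p-k)^+.
\end{equation}
The first inequality also holds for $t<0$. Let $s>0$ and $\varphi\in V$ with $0\le\varphi\le1$. Test the first inequality by $\min\{z,s\}$ and by $z\varphi$, and the second one by $\varphi$. This gives
\begin{equation}\label{low}
 \iint_{Q\cap\{z<s\}}|\nabla z|^2\le cs,\qquad\iint_Q(p+|\nabla z|^2)\varphi\le c(\|\varphi\|_V+\eta).
\end{equation}
In particular $\iint_Qp\le c$. By (A2) and $T_\eta(r)\le rT_\eta'(r)$, we have $\frac12\bA e:e\le c_0zp+w$. It follows that
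\begin{equation}\label{tight}
 \iint_Q\big(\bA e:e+|\nabla z|^2\big)\big(1_{\{z<s\}}+\varphi\big)\le c(s+\|\varphi\|_V+\eta).
\end{equation}

\subsection{Compactness and proof of Theorem~\ref{thm:weak}}\label{ss:weak}

We restore the index $\eta$ and let $\eta\to0$ along a subsequence. By \eqref{bounds}, $z_\eta\to z$ in $C^0([0,T'];H)$ and weakly in $H^1(0,T';H)$, and $z_\eta(t)\rightharpoonup z(t)$ in $V$ for every $t$. Thus \eqref{reg:z} holds.

By Helly's theorem, $G_\eta$ converges pointwise to a monotone function. We may assume that $\sigma_\eta(s)$ converges weakly for all $s$ in a countable dense set containing $0$ and the jump points of that function. Then \eqref{helly} shows that
\begin{equation}\label{conv:sig}
 \sigma_\eta(t)\rightharpoonup\sigma(t)\quad\text{in }H\text{ for every }t.
\end{equation}
This gives \eqref{equil}. Since $|\sigma_\eta|\le|\bA_\eta|^{1/2}(\bA_\eta e_\eta:e_\eta)^{1/2}$ and $\bA_\eta(t)\to\CC(z(t))$ in $H$, we have $\sigma(t)=0$ a.e.~on $\{z(t)=0\}$.

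Define $e=\CC(z)^{-1}\sigma$ on $\{z>0\}$. On $\{z>\delta,\,z_\eta>\delta/2\}$ the tensors $\bA_\eta^{-1}$ are uniformly bounded for small $\eta$. Hence, for every $t$ and $\delta>0$,
\begin{equation}\label{conv:e}
 e_\eta(t)1_{\{z(t)>\delta,\,z_\eta(t)>\delta/2\}}\rightharpoonup e(t)1_{\{z(t)>\delta\}}\quad\text{in }H.
\end{equation}
Weak lower semicontinuity, followed by $\delta\downarrow0$, gives
\begin{equation}\label{lsc}
 \calE(t)\le\liminf\calE_\eta(t),\qquad
 \int_{\{z(t)>0\}}\tfrac12\CC'(z)e:e\,\varphi\le\liminf\io p_\eta(t)\varphi
\end{equation}
for bounded $\varphi\ge0$. Also $\calE_\eta(0)\to\calE(0)$, because $\inf z_0>0$. Now \eqref{enin} with $s=0$ follows from \eqref{en:eta}. The integrability of $\CC'(z)e:e$ and \eqref{onesided} follow from \eqref{low}, \eqref{tr:z}, the choice of $k$ and Fatou's lemma.

It remains to construct $u(t)$ for a fixed $t$. We use the elementary inequality
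\begin{equation}\label{seg}
 \int_U\!\int_U\!\int_0^1h(x+s(y-x))\,ds\,dx\,dy\le2^d|U|\int_Uh
 \qquad(U\text{ convex},\ h\ge0).
\end{equation}
To prove it, change variables in $y$ for $s\ge1/2$ and in $x$ for $s\le1/2$.

Extend $v_\eta=u_\eta(t)-b(t)$ by zero outside $\Omega$. It belongs to $H^1(\RR^d\setminus(\Gamma\setminus\Gamma_D))$. Let $h_\eta$ be an extension of $z_\eta(t)-z(t)$ which is bounded in $H^1(\RR^d)$ and tends to $0$ in $L^2(\RR^d)$. The integral of $\sup_\ell|h_\eta|^2$ over all lines $\ell$ of a given direction is at most $2\|h_\eta\|_{L^2}\|\nabla h_\eta\|_{L^2}$. So, along a subsequence, $h_\eta\to0$ uniformly on a.e.~line. On a.e.~sound segment, the indicator on the left of \eqref{conv:e} is thus eventually equal to $1$ in $\Omega$, for some $\delta=1/m$ with $m\in\mathbb N$.

By Mazur's lemma, we can choose convex combinations, involving only indices $\eta\le1/j$, for which \eqref{conv:e} becomes strong with summable errors as $j\to\infty$, for every $\delta=1/m$. Let $v_j$ be the same combinations of the $v_\eta$. By \eqref{seg}, for a.e.~sound segment, $(v_j(y)-v_j(x))\cdot(y-x)$ converges to the right-hand side of \eqref{slice}. Call such a pair $(x,y)$ {\sl good}.

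Suppose that all edges of a nondegenerate simplex with vertices $x_0,\dots,x_d$ are good. The elongations of the edges determine the values at the vertices up to a rigid motion. Hence there are rigid motions $a_j$ such that $v_j-a_j$ converges at the vertices. It then converges at every $y$ for which all pairs $(x_i,y)$ are good, since the vectors $y-x_i$ span $\RR^d$.

Consider a ball shrinking to a Lebesgue point of $z(t)$ and $|\nabla z(t)|$ at which $z(t)>0$. By \eqref{seg}, the proportion of good pairs in this ball tends to $1$. By Fubini's theorem, every subset of $\{z(t)>0\}$ of positive measure therefore has a part of positive measure on which some $v_j-a_j$ converges. By exhaustion, we partition $\{z(t)>0\}\cup(\RR^d\setminus\Omega)$, up to a null set, into countably many sets $P_i$ such that $v_j-a_j^i$ converges on $P_i$, with rigid $a^i_j$. We take $P_0\supset\RR^d\setminus\Omega$ and $a_j^0=0$.

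Pass to a diagonal subsequence and merge the sets whose rigid motions have convergent differences, keeping $a_j^0=0$. For $i\ne l$, the difference $a_j^l-a_j^i$ then diverges and, after normalization, converges to a rigid motion $a\ne0$. A good pair $(x,y)\in P_i\times P_l$ must satisfy $a(y)\cdot(y-x)=0$, and such pairs form a null set. So a.e.~sound segment has both endpoints in the same $P_i$. The function defined by $v=\lim_j(v_j-a_j^i)$ on $P_i$ satisfies \eqref{slice}. Theorem~\ref{thm:weak} is proved.\qed

\subsection{Decay of the elastic energy}

From now on $d=2$. In this subsection and the next one we work with the truncated system and omit the index $\eta$. We write
\[
 \Omega_\rho(x)=\Omega\cap B_\rho(x),\qquad S(x,\rho)=B_{8\rho}(x)\setminus\overline{B_\rho(x)},\qquad
 \mu_t(E)=\int_{E\cap\Omega}(1+\bA e:e)(t).
\]
The mean of a function $\zeta$ over a set $E$ is denoted by $\zeta_E$. The functions $z(t)$ are extended to $\RR^2$ by a fixed linear operator, bounded both in $L^2$ and in $H^1$.

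Set $\kappa=10^{-3}$ and fix $x_0\in\Omega_*$. If $x_0\in\Omega$, choose $R_0<1$ with $B_{2R_0}(x_0)\subset\Omega$. If $x_0\in\Gamma$, choose $R_0<1$ and orthonormal coordinates such that $B_{2R_0}(x_0)$ does not meet $\Sigma$ and
\[
 \Omega_{2R_0}(x_0)=\{y\in B_{2R_0}(x_0):y_2>g(y_1)\},\qquad|g'|+R_0|g''|\le\kappa,
\]
with $g$ smooth on $\RR$. This piece of $\Gamma$ is either contained in $\Gamma_D$ (the {\sl Dirichlet case}) or disjoint from it (the {\sl Neumann case}).

We also fix a level $\delta>0$ and assume $\eta\le\delta/2$, so that $\bA\ge\CC(\delta/2)>0$ wherever $z\ge\delta$. Constants denoted by $C$ may depend on $\delta$ and $x_0$.

The first lemma controls a field by its strain on a superlevel set only.

\begin{lemma}\label{lem:rigid}
There are absolute constants $\epsilon_0,c>0$ with the following property. Let $U$ be an open convex subset of a disc $B$ of radius $\rho$. Let $v\in H^1(U;\RR^2)$ and $\zeta\in H^1(B)$, with $\zeta_B\ge2\delta$ and $\|\nabla\zeta\|_{L^2(B)}\le\epsilon_0\delta$. Then there is a rigid motion $a$ such that
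\[
 |v-a|\le c\,\|\eps(v)\|_{L^2(U\cap\{\zeta\ge\delta\})}
\]
in $U$, except on a set of measure at most $\kappa\rho^2$.
\end{lemma}

\begin{proof}
We may assume $\rho=\delta=1$ and $|U|\ge\kappa$. Let $E$ be the norm on the right-hand side, and let $\tau>0$ be a small absolute constant. Call $(x,y)\in U^2$ good if $|(v(y)-v(x))\cdot(y-x)|\le cE/\tau$.

By Poincar\'e's inequality, $|\{\zeta<3/2\}|\le c\epsilon_0^2$. By \eqref{seg} with $h=|\nabla\zeta|$, it follows that $\zeta\ge1$ on $[x,y]$, except for a set of pairs of measure $c\epsilon_0$. Now apply \eqref{seg} with $h=|\eps(v)|1_{\{\zeta\ge1\}}$. If $\epsilon_0$ is small in terms of $\tau$, the pairs that are not good have measure at most $\tau$.

Call $x$ typical if $(x,y)$ is good for all $y$ outside a set of measure $\sqrt\tau$. The points that are not typical have measure at most $\sqrt\tau$. For small $\tau$, there is therefore a good pair $(x_1,x_2)$ of typical points with $|x_1-x_2|^2\ge\kappa/(2\pi)$. Choose $a$ so that $v-a$ vanishes at $x_1$ and is parallel to $x_2-x_1$ at $x_2$. Then $|(v-a)(x_2)|\le cE$.

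If $(x_1,y)$ and $(x_2,y)$ are good, then $|(v-a)(y)\cdot(y-x_i)|\le cE$ for $i=1,2$. This gives $|(v-a)(y)|\le cE$ when $y$ has distance at least $\kappa/8$ from the line through $x_1$ and $x_2$. The excluded points have measure at most $2\sqrt\tau+\kappa/2\le\kappa$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $S=S(x,\rho)$, $\zeta\in H^1(S)$ and $|x'-x|\le\rho$. There is $r\in(4\rho,5\rho)$ such that
\[
 |\zeta_E-\zeta_S|\le c\,\|\nabla\zeta\|_{L^2(S)}
\]
whenever $y\in\partial B_r(x')$, $0<s\le2\rho$, $E\subset B_s(y)$ and $|E|\ge|B_s(y)|/9$. The constant $c$ is absolute.
\end{lemma}

\begin{proof}
Let $\epsilon=\|\nabla\zeta\|_{L^2(S)}$. Apply the weak maximal inequality to the function $r\mapsto\int_{\partial B_r(x')}|\nabla\zeta|^2$ on $(2\rho,7\rho)$. We find $r\in(4\rho,5\rho)$ such that $\int_{B_s(y)}|\nabla\zeta|^2\le c\epsilon^2s/\rho$ for all $y\in\partial B_r(x')$ and $s\le2\rho$. By Poincar\'e's inequality, $|\zeta_E-\zeta_{B_s(y)}|\le c\epsilon(s/\rho)^{1/2}$ for $E$ as in the statement, and $|\zeta_{B_{2\rho}(y)}-\zeta_S|\le c\epsilon$. Summing over dyadic scales gives the result.
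\end{proof}

\begin{proposition}\label{prop:decay}
There are $C>0$ and $\gamma\in(0,1)$, depending on $\delta$, with the following property. Let $t_0\in[0,T']$, $\zeta=z(t_0)$, $x\in\barO$, $B_R(x)\subset B_{R_0}(x_0)$ and $0<\rho\le R$. If $\zeta_{S(x,s)}\ge3\delta$ for all $s\in[\rho,R/8]$, then
\[
 \mu_t(B_\rho(x))\le C(\rho/R)^\gamma\mu_t(B_R(x))\qquad\text{for all }t\in[0,t_0].
\]
\end{proposition}

\begin{proof}
We show that, for a small absolute constant $\epsilon_1$ and any annulus $S=S(x,\rho)$ with $8\rho\le R$,
\begin{equation}\label{hole}
 \zeta_S\ge3\delta,\quad\|\nabla\zeta\|_{L^2(S)}\le\epsilon_1\delta
 \qquad\Longrightarrow\qquad\mu_t(B_\rho(x))\le C\mu_t(S).
\end{equation}
The conclusion of \eqref{hole} gives $\mu_t(B_\rho(x))\le\frac C{C+1}\mu_t(B_{8\rho}(x))$. By \eqref{bounds}, the gradient condition fails on at most $c\delta^{-2}$ of the disjoint annuli $S(x,8^{-i}R)$. The proposition then follows by iteration.

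To prove \eqref{hole}, we construct a competitor for $v=u(t)-b(t)$. In the Dirichlet case we extend $v$ by zero outside $\Omega$. Let $r$ be given by Lemma~\ref{lem:circle} with $x'=x$, and set
\[
 h(y)=r-|y-x|,\qquad N=\{y\in\barO:0<h\le\rho\},\qquad N'=\{y\in\barO:\rho/2\le h\le\rho\}.
\]

\smallskip\noindent{\sl A covering of $N$.}
Take a maximal family of points $y_j\in N$ such that the discs $B_{h(y_j)/40}(y_j)$ are disjoint. Put $\rho_j=h(y_j)/10$, $D_j=B_{\rho_j}(y_j)$ and $D_j^*=B_{5\rho_j}(y_j)$. Since $h$ is $1$-Lipschitz, the following properties hold:
\begin{itemize}
\item the discs $B_{3\rho_j/5}(y_j)$ cover $N$;
\item the discs $D_j^*$ lie in $S\cap B_r(x)$ and have bounded overlap;
\item if $D_i$ meets $D_j$, then $\rho_i\le\frac{11}9\rho_j$ and $D_i\subset D_j^*$.
\end{itemize}
Choose Lipschitz functions $0\le\varphi_j\le1$, supported in $D_j$, with $|\nabla\varphi_j|\le c/\rho_j$ and $\sum_j\varphi_j=1$ on $N$. Note that $|D_j\cap\Omega|\ge\frac32\rho_j^2$.

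\smallskip\noindent{\sl Local rigid motions.}
Let $E_j$ be the $L^2$ norm of $\eps(v)$ on $D_j^*\cap\Omega\cap\{\zeta\ge\delta\}$. Irreversibility gives $z(t)\ge\zeta$ in $\Omega$, so
\begin{equation}\label{sumE}
 \sum_jE_j^2\le C\mu_t(S).
\end{equation}
If $\epsilon_1\le\epsilon_0$ is small, Lemma~\ref{lem:circle} gives $\zeta_{D_j^*}\ge2\delta$ for all $j$. We apply Lemma~\ref{lem:rigid} with $B=D_j^*$. In the interior and Dirichlet cases we take $U=D_j^*$. In the Neumann case we take for $U\subset\Omega$ the part of $D_j^*$ above a horizontal line, losing a subset of $D_j^*\cap\Omega$ of measure at most $4\kappa(5\rho_j)^2$. We obtain rigid motions $a_j$ such that
\begin{equation}\label{aj}
 |v-a_j|\le cE_j\quad\text{in }D_j^*\cap\Omega,\text{ except on a set of measure }\rho_j^2/8.
\end{equation}
An affine map that is bounded by $1$ on a fixed fraction of a disc is bounded by a constant on the whole disc. We use this fact three times.

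First, suppose that $D_j$ meets $\Gamma_D$. Then \eqref{aj} holds in all of $D_j^*$, and $v=0$ on a fixed fraction of $D_j^*$. Hence $|a_j|\le cE_j$ in $D_j^*$, and we may and do take $a_j=0$.

Second, if $D_i$ meets $D_j$, the estimates \eqref{aj} for $i$ and $j$ hold together on a subset of $D_i$ of measure at least $\rho_i^2$. Thus
\begin{equation}\label{aij}
 |a_i-a_j|\le c(E_i+E_j)\quad\text{in }D_i^*.
\end{equation}

Third, compare both $v$ and $a_j$ with the mean of $v$ on $D_j\cap\Omega$. Poincar\'e's inequality and \eqref{aj} give
\begin{equation}\label{admiss}
 \|\varphi_j(v-a_j)\|_{H^1(\Omega)}\le c\,\|\nabla v\|_{L^2(D_j^*\cap\Omega)}.
\end{equation}

The set $N'$ is connected. Indeed, in the boundary case the squared distance from $x$ is strictly convex along the graph of $g$. So each circle centered at $x$ meets $\Gamma$ in at most two points, and meets $\barO$ in a connected set containing its top point. The discs $D_j$ that meet $N'$ have radii comparable to $\rho$, and their number is bounded. Let $a$ be the rigid motion of one of them. If $\Gamma_D$ meets $\overline{B_{r-\rho/2}(x)}$, it also meets $N'$, and we choose $a=0$. Chaining \eqref{aij}, we get
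\begin{equation}\label{atop}
 |a-a_j|^2\le c\sum_iE_i^2\quad\text{in }B_r(x),\text{ whenever }D_j\text{ meets }N'.
\end{equation}

\smallskip\noindent{\sl The competitor.}
Let $0\le\chi\le1$ be a cutoff equal to $1$ in $B_{r-\rho}(x)$ and to $0$ outside $B_{r-\rho/2}(x)$, with $|\nabla\chi|\le c/\rho$. Define $\tilde v=v$ outside $B_r(x)$ and
\[
 \tilde v=\chi a+(1-\chi)\sum_j\varphi_ja_j\quad\text{in }\Omega_r(x).
\]
Then $v-\tilde v=\chi(v-a)+(1-\chi)\sum_j\varphi_j(v-a_j)$ in $\Omega$. Every term belongs to $V_D$, and the series converges in $H^1(\Omega)$ by \eqref{admiss} and bounded overlap. Hence $\tilde v\in V_D$. No uniform bound on $\nabla v$ is needed for this.

In $D_i\cap N$ we have $|\eps(\sum_j\varphi_ja_j)|\le\sum_j|\nabla\varphi_j||a_j-a_i|$. By \eqref{aij} and \eqref{atop}, it follows that $\int_{\Omega_r(x)}|\eps(\tilde v)|^2\le c\sum_jE_j^2$. The minimality of $u(t)$ and \eqref{sumE} now give
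\[
 \mu_t(B_\rho(x))\le c\rho^2+\int_{\Omega_r(x)}\bA\,\eps(b+\tilde v):\eps(b+\tilde v)\le c\rho^2+C\mu_t(S).
\]
Since $\rho^2\le\mu_t(S)$, this proves \eqref{hole}.
\end{proof}

\subsection{A minimum principle for the damage variable}

We recall three classical estimates. Let $y\in\barO$, $B_s(y)\subset B_{R_0}(x_0)$ and $P_s=(t-s^2,t]\times\Omega_s(y)$, and let $[\,\cdot\,]$ denote the $C^{1/2}$ seminorm in space. The first two estimates concern the heat equation with the Neumann condition on $\Gamma$; see \cite{LSU,Li}.
\begin{itemize}
\item[(P1)] If $z_t-\Delta z\le K$ in $P_s$, with $K\ge0$, then for every $l\in\RR$
\[
 \sup_{P_{s/2}}z\le l+cs^{-2}\|z-l\|_{L^2(P_s)}+cKs^2.
\]
\item[(P2)] Let $|z|\le1$ and $|z_t-\Delta z|\le Ks^{-2}$ in $P_s$. After rescaling to $s=1$, the functions $z_t$ and $D^2z$ are bounded in $L^q(P_{1/2})$ in terms of $K$ and $q<\infty$. In particular $z$ is H\"older continuous, and $[z(t)]_{\Omega_{s/2}(y)}\le c(K)s^{-1/2}$.
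\end{itemize}
The third one is the Schauder estimate for \eqref{tr:u} \cite{ADN}, combined with Korn's inequality.
\begin{itemize}
\item[(E)] If $K^{-1}\le\bA(t)\le K$ in $\Omega_s(y)$ and $[\bA(t)]_{\Omega_s(y)}\le Ks^{-1/2}$, then
\[
 \sup_{\Omega_{s/2}(y)}|e(t)|+s^{1/2}[e(t)]_{\Omega_{s/2}(y)}\le c(K)\,s^{-1}\mu_t(B_s(y))^{1/2}.
\]
\end{itemize}
The constants may depend on $x_0$. The contribution of $b$ to (E) is covered by the term $1$ in $\mu_t$. For fixed $\eta$, the function $f$ is bounded. So \eqref{LS}, (P2) and (E) show that $z$ and $e$ are continuous on $[0,T']\times\Omega_*$.

\begin{lemma}\label{lem:reg}
There is $\epsilon_2>0$, depending on $\delta$ and $x_0$, with the following property. Let $x\in\barO$ and $B_\rho(x)\subset B_{R_0}(x_0)$. Suppose that $z\ge\delta$ in $[0,t_1]\times\Omega_\rho(x)$ and that $m:=\sup_{t\le t_1}\mu_t(B_\rho(x))\le\epsilon_2$. Then, for $t\in[0,t_1]$,
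\[
 \sup_{\Omega_{\rho/8}(x)}|e(t)|+\rho^{1/2}[e(t)]_{\Omega_{\rho/8}(x)}\le Cm^{1/2}\rho^{-1}.
\]
\end{lemma}

\begin{proof}
Suppose first that $y\in\barO$, $B_s(y)\subset B_\rho(x)$ and $|e|\le2/s$ in $[0,t_1]\times\Omega_s(y)$. Then $|f|\le cs^{-2}$ there. By \eqref{LS}, $|z_t-\Delta z|\le cs^{-2}$ in $(-\infty,t_1)\times\Omega_s(y)$. Hence (P2) and (E) give
\begin{equation}\label{improve}
 \sup_{\Omega_{s/4}(y)}|e(t)|+s^{1/2}[e(t)]_{\Omega_{s/4}(y)}\le Cm^{1/2}s^{-1}\qquad\text{for }t\in[0,t_1].
\end{equation}
Let $M$ be the maximum of $(\rho-|y-x|)|e(t,y)|$ over $[0,t_1]\times\overline{\Omega_\rho(x)}$, attained at $(t,y)$. If $M>2$, put $s=1/|e(t,y)|$. Then $s<(\rho-|y-x|)/2$, and maximality gives $|e|\le2/s$ in $[0,t_1]\times\Omega_s(y)$. Now \eqref{improve} yields $1\le Cm^{1/2}$, which is false for small $\epsilon_2$. Thus $M\le2$, and \eqref{improve} applies with $y=x$ and $s=\rho/2$.
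\end{proof}

\begin{proposition}\label{prop:min}
For every $R\in(0,R_0]$ there is $\rho_*\in(0,R/8)$, independent of $\eta\le\delta/2$ and of $t_0\in[0,T']$, with the following property. If $\zeta=z(t_0)$ satisfies
\begin{equation}\label{range}
 \zeta_{S(x_0,s)}\ge5\delta\qquad\text{for all }s\in[\rho_*,R/8],
\end{equation}
then $z\ge\delta$ in $[0,t_0]\times\Omega_{\rho_*}(x_0)$ and $\sup_{t\le t_0}\mu_t(B_{\rho_*}(x_0))\le\epsilon_2$.
\end{proposition}

\begin{proof}
Let $\rho'<R/8$ be small and $J\in\mathbb N$ large, and set $\rho_*=8^{-J}\rho'$. By \eqref{bounds}, one of the radii $\rho=8^{-i}\rho'$, $0\le i\le J$, satisfies $\|\nabla\zeta\|_{L^2(S(x_0,\rho))}\le cJ^{-1/2}$. By Proposition~\ref{prop:decay},
\begin{equation}\label{msmall}
 \rho^2\le m:=\sup_{t\le t_0}\mu_t(B_{8\rho}(x_0))\le C(\rho'/R)^\gamma.
\end{equation}
We can therefore make $m$ as small as we wish by the choice of $\rho'$.

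If $x_0\in\Omega$, put $x'=x_0$. Otherwise put $x'=x_0-(0,\rho)$. Since $|g'|\le\kappa$, we then have
\begin{equation}\label{star}
 (y-x')\cdot n(y)<0\qquad\text{for }y\in\Gamma\cap B_{6\rho}(x_0).
\end{equation}
Let $r$ be given by Lemma~\ref{lem:circle}, and set $D=B_r(x')$ and $h(x)=r-|x-x'|$. Note that $B_\rho(x_0)\subset D\subset B_{6\rho}(x_0)$. We fix $J$ so large that all the means $\zeta_E$ in that lemma are at least $4\delta$. By continuity and irreversibility,
\begin{equation}\label{oncircle}
 z(t)\ge4\delta\quad\text{on }\partial D\cap\barO,\text{ for all }t\in[0,t_0].
\end{equation}
Moreover, Proposition~\ref{prop:decay} applies at every $y\in\partial D\cap\barO$ and at all scales below $2\rho$. It gives $\mu_t(B_s(y))\le Cm(s/\rho)^\gamma$ for $s\le2\rho$. If $x\in D\cap\barO$, a nearest point $y$ of $\partial D$ lies in $\barO$ by \eqref{star}, and $B_{h(x)}(x)\subset B_{2h(x)}(y)$. Hence
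\begin{equation}\label{whit}
 \mu_t(B_{h(x)}(x))\le Cm\,(h(x)/\rho)^\gamma\qquad\text{for }x\in D\cap\barO,\ t\in[0,t_0].
\end{equation}
When $h(x)>\rho$, this follows directly from the definition of $m$.

We now introduce the barrier $\beta=q^\gamma$, where $q=1-|x-x'|^2/r^2$. In $D$ it satisfies
\[
 -\Delta\beta=4\gamma r^{-2}q^{\gamma-2}\big((1-\gamma)(1-q)+q\big)\ge C^{-1}\rho^{-\gamma}h^{\gamma-2}.
\]
Also $\partial_n\beta\ge0$ on $\Gamma\cap D$, by \eqref{star}. We claim that for any fixed $C_1$, if $m$ is small enough, then for $t\in[0,t_0]$
\begin{equation}\label{barrier}
 \Delta z(t)\le C_1m\rho^{-\gamma}h^{\gamma-2}\ \text{ in }D\cap\Omega
 \qquad\Longrightarrow\qquad z(t)\ge3\delta\ \text{ in }D\cap\Omega.
\end{equation}
Indeed, for a suitable $C_2$, the function $Z=z(t)+C_2m\beta$ is superharmonic in $D\cap\Omega$ and has nonnegative normal derivative on $\Gamma\cap D$. By \eqref{oncircle}, $(7\delta/2-Z)^+$ vanishes near $\partial D\cap\barO$. Using it as a test function gives $Z\ge7\delta/2$. So \eqref{barrier} holds if $C_2m\le\delta/2$.

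Since $m\ge\rho^2$ and $h\le5\rho$, we have $m\rho^{-\gamma}h^{\gamma-2}\ge1/25$. Thus \eqref{barrier} applies at $t=0$, by (A4). Let $t_1$ be the largest time in $[0,t_0]$ such that $z\ge\delta$ in $[0,t_1]\times(D\cap\Omega)$. By \eqref{whit}, for small $m$ we can apply Lemma~\ref{lem:reg} in each disc $B_{h(x)}(x)$. We obtain
\[
 |e(t,x)|^2\le Cm\rho^{-\gamma}h(x)^{\gamma-2}\qquad\text{in }[0,t_1]\times(D\cap\Omega).
\]
By \eqref{LS} and $z_t\le0$, the hypothesis of \eqref{barrier} holds for a.e.~$t<t_1$, with $C_1$ independent of $\rho'$. Hence $z(t_1)\ge3\delta$ in $D\cap\Omega$, and continuity forces $t_1=t_0$. Together with \eqref{msmall}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We return to the sequence and to the limit found in Subsection~\ref{ss:weak}.

\smallskip\noindent{\bf Continuity of $z$.}
Fix $(t_0,x_0)\in[0,T]\times\Omega_*$. Let $L$ be the upper limit of $z_\eta(t,x)$ as $\eta\to0$ and $(t,x)\to(t_0,x_0)$ jointly. Let $l_s$ be the mean of $z(t_0)$ on $S(x_0,s)$, and let $P_s$ be the cylinder over $\Omega_s(x_0)$ with top time $t_0+s^2/8$. By \eqref{sub} and (P1), letting $\eta\to0$, we have
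\[
 L\le l_s+cs^{-2}\|z-l_s\|_{L^2(P_s)}+cs^2.
\]
Since $d=2$, Poincar\'e's inequality gives
\[
 s^{-4}\iint_{P_s}|z-l_s|^2\le c\iint_{P_s}z_t^2+c\int_{B_{8s}(x_0)}|\nabla z(t_0)|^2.
\]
The right-hand side tends to $0$ with $s$. Hence $\liminf_{s\to0}l_s\ge L$.

Suppose that $L>0$ and set $\delta=L/7$. Choose $R\le R_0$ such that $l_s\ge6\delta$ for $s\le R/8$, and let $\rho_*$ be given by Proposition~\ref{prop:min}. Condition \eqref{range} involves only a compact range of radii, and $z_\eta\to z$ in $C^0([0,T'];H)$. So there is $t_0'>t_0$ such that $z_\eta(t_0')$ satisfies \eqref{range} for all small $\eta$.

We apply Proposition~\ref{prop:min}, Lemma~\ref{lem:reg}, \eqref{LS} and (P2). In a fixed neighborhood of $(t_0,x_0)$ and for small $\eta$, we obtain
\begin{equation}\label{local}
 z_\eta\ge\delta,\qquad
 \sup_t\|e_\eta(t)\|_{C^{1/2}}+\|\xi_\eta\|_{L^\infty}+\|\partial_tz_\eta\|_{L^q}+\|D^2z_\eta\|_{L^q}\le C_q
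\end{equation}
for all $q<\infty$. In particular, $z_\eta$ converges uniformly near $(t_0,x_0)$. If instead $L=0$, then $z_\eta(t,x)\to0$ as $\eta\to0$ and $(t,x)\to(t_0,x_0)$, because $z_\eta\ge0$.

The joint limit thus exists at every point. It follows that $z$ has a continuous representative and that $z_\eta\to z$ locally uniformly on $[0,T]\times\Omega_*$. This proves (i) and shows that \eqref{local} holds near every point of $\calO$.

\smallskip\noindent{\bf The displacement.}
By \eqref{conv:e} and \eqref{local}, $e_\eta(t)\to e(t)$ locally uniformly in $\calO_t$, for every $t$. Consider a connected component of $\calO_t$. By Korn's inequality on a chain of small discs intersected with $\Omega$, there are rigid motions $a_\eta$ such that $u_\eta(t)-a_\eta$ converges in $H^1_{\rm loc}$ of this component. If the component meets $\Gamma_D$, we can take $a_\eta=0$. The limit $u(t)$ has strain $e(t)$ and equals $b(t)$ on $\Gamma_D\cap\calO_t$. It is of class $C^1$ by \eqref{equil} and Schauder theory. This proves (iii).

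\smallskip\noindent{\bf The flow rule.}
Since $k(\eta)\to\infty$, the functions $f_\eta$ converge pointwise and locally boundedly in $\calO$ to $f=\psi'(z)+\frac12\CC'(z)e:e$. By \eqref{local}, we obtain the regularity in (ii), the Neumann condition, and $\xi:=\Delta z-z_t-f\ge0$. Also $\nabla z_\eta\to\nabla z$ in $L^2_{\rm loc}(\calO)$. For $0\le\varphi\in C_c^\infty(\calO\cap Q)$, the identity $\xi_\eta\partial_tz_\eta=0$ gives
\[
 \iint\varphi|\partial_tz_\eta|^2=\iint\Big(\frac12\varphi_t|\nabla z_\eta|^2-\partial_tz_\eta\,(\nabla\varphi\cdot\nabla z_\eta+\varphi f_\eta)\Big).
\]
The right-hand side converges to $\iint\varphi(\Delta z-f)z_t$. By lower semicontinuity, $\iint\varphi\xi z_t\ge0$. Since $\xi z_t\le0$, we conclude that $\xi z_t=0$. This proves (ii).

\smallskip\noindent{\bf The energy inequality.}
Points have zero capacity in the plane. So there are Lipschitz functions $0\le\varphi_j\le1$, equal to $1$ near $\Sigma$, with $\|\varphi_j\|_V\to0$. Given $s>0$ and $j$, there is a compact subset of $\calO$ outside which either $\varphi_j=1$ or $z_\eta<s$, for all small $\eta$. On this compact set, the energy densities converge in $L^1$. Outside it, they are controlled by \eqref{tight}. Letting $s\to0$ and $j\to\infty$, we find that $\calE_\eta\to\calE$ in $L^1(0,T)$, hence a.e.~along a subsequence. Now (v) follows from \eqref{en:eta} and \eqref{lsc}.

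\smallskip\noindent{\bf Absence of tractions.}
For $s\in(0,1/2)$, let $\chi_s(r)$ equal $0$ for $r\le s^2$, equal $1$ for $r\ge s$, and equal $\log(r/s^2)/|\log s|$ in between. The first estimate in \eqref{low} passes to the limit. Summing it over dyadic levels gives
\[
 \iint_Qz|\nabla\chi_s(z)|^2=\frac1{|\log s|^2}\iint_{\{s^2<z<s\}}\frac{|\nabla z|^2}z\le\frac c{|\log s|}.
\]
Hence, for a suitable sequence $s_j\to0$ and for a.e.~$t$, the functions $\theta_j=(1-\varphi_j)\chi_{s_j}(z(t))$ satisfy $\io z(t)|\nabla\theta_j|^2\to0$. They have compact support in $\calO_t$ and tend to $1$ in measure there. For $v$ as in (iv), we use $\theta_jv\in V_D$ in \eqref{equil}. Since $|\sigma|^2\le cz\,\CC(z)e:e$, we get
\[
 \Big|\io\theta_j\,\sigma:\eps(v)\Big|\le c\,\|v\|_{L^\infty}\Big(\io z|\nabla\theta_j|^2\Big)^{1/2}\to0.
\]
As $\sigma:\eps(v)$ is integrable, (iv) follows by dominated convergence.

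\smallskip\noindent{\bf Uniqueness.}
We argue as in \cite{AS}. Let $\Sigma=\emptyset$, and consider two solutions with $z_1,z_2>0$ on $[0,t_1]\times\barO$. Their strains are bounded there. Put $Z=z_1-z_2$. By \eqref{equil}, $\|e_1-e_2\|\le C\|Z\|$, and therefore $\|f_1-f_2\|\le C\|Z\|$. We test the difference of the flow rules by $Z_t$ and use the monotonicity of $\alpha$. This gives $\int_0^t\|Z_t\|^2\le C\int_0^t\|Z\|^2$ for $t\le t_1$. By Gronwall's lemma, $Z=0$, so $u_1=u_2$ and $\xi_1=\xi_2$ as well.\qed

\section{Approximation}\label{sec:appro}

It remains to prove Proposition~\ref{prop:appro}. We fix $\eta$ and $k$, set $Q'=(0,T')\times\Omega$, and use a fixed point argument.

\smallskip
{\bf(1)}~~Let $f\in L^\infty(Q')$ be given. Following \cite{AK}, we solve \eqref{tr:z} by time discretization. Let $\tau$ be the step, let $f^i$ be the mean of $f$ over the $i$-th time interval, and let $z^0=z_0$. Given $z^{i-1}$ with $\Delta z^{i-1}\in H$, set $h=f^i-\Delta z^{i-1}$ and $h^-=\max\{-h,0\}$. For $\lambda>0$ let $\theta_\lambda(r)=\min\{1,(1-r/\lambda)^+\}$. The monotone Neumann problem
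\[
 \tau^{-1}y_\lambda-\Delta y_\lambda=h+h^-\theta_\lambda(y_\lambda)
\]
has a solution in $V$. The right-hand side is nonnegative where $y_\lambda\le0$, so $y_\lambda\ge0$. Moreover, $y_\lambda\theta_\lambda(y_\lambda)\le\lambda$. Letting $\lambda\to0$, we find $y\ge0$ and $0\le\xi^i\le h^-$ such that $\tau^{-1}y-\Delta y=h+\xi^i$ and $\xi^iy=0$.

Put $z^i=z^{i-1}-y$. Then
\begin{equation}\label{disc}
 f^i\le\Delta z^i-\frac{z^i-z^{i-1}}\tau=f^i+\xi^i\le\max\{f^i,\Delta z^{i-1}\}.
\end{equation}
Since $z^i\le z^{i-1}$, induction bounds the last term by $\max\{\Delta z_0,f^1,\dots,f^i\}$. In particular, the $\xi^i$ are uniformly bounded.

Testing the equality in \eqref{disc} by $z^i-z^{i-1}$ bounds the interpolants in $H^1(0,T';H)\cap L^\infty(0,T';V)$. A weak limit as $\tau\to0$ satisfies $\xi+z_t-\Delta z+f=0$, $\xi\ge0$, $z_t\le0$, the bound \eqref{LS}, and
\[
 \iint_{Q'}(z_t^2+fz_t)+\frac12\|\nabla z(T')\|^2-\frac12\|\nabla z_0\|^2\le0.
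\]
As $z_t,\Delta z\in L^2(Q')$, we have $z\in C^0([0,T'];V)$, and the left-hand side equals $-\iint_{Q'}\xi z_t$. Hence $\xi z_t=0$, and \eqref{tr:z} holds. For two data $f_1$ and $f_2$, the monotonicity of $\alpha$ gives
\[
 \|\partial_t(z_1-z_2)\|_{L^2(Q')}\le\|f_1-f_2\|_{L^2(Q')}.
\]
So the solution is unique and depends continuously on $f$.

\smallskip
{\bf(2)}~~Let $\mathcal K=\{\bar z\in C^0([0,T'];H):\bar z\le1\}$. For $\bar z\in\mathcal K$, the corresponding tensor $\bA$ is bounded and uniformly positive. By Korn's inequality, \eqref{tr:u} has a unique solution. By dominated convergence, its strain depends continuously in $H$ on $(t,\bar z(t))\in\RR\times H$. The function $f$ computed from $\bar z$ and from this strain satisfies $|f|\le k+\max|\psi'|$, and it depends continuously on $\bar z$ in $L^2(Q')$.

\smallskip
{\bf(3)}~~Combining the two steps, we get a continuous map $\bar z\mapsto z$ of $\mathcal K$ into itself. Its image is bounded in $H^1(0,T';H)\cap L^\infty(0,T';V)$, hence relatively compact in $\mathcal K$. Schauder's theorem provides a fixed point on the whole interval.

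We finally check that $z\ge0$. Let $v=\min\{z,0\}$, extended by zero for $t<0$, and let $D_hv(t)=(v(t)-v(t-h))/h$. On $\{z<0\}$ we have $f=0$, so $z_t^2=z_t\Delta z$ there. By irreversibility, $D_hv(t)$ vanishes on $\{z(t)\ge0\}$. Therefore
\[
 \iint_{Q'}v_t^2=\lim_{h\downarrow0}\iint_{Q'}D_hv\,\Delta z=-\lim_{h\downarrow0}\iint_{Q'}\nabla D_hv\cdot\nabla v\le0.
\]
The last inequality follows from $2h\,\nabla D_hv\cdot\nabla v\ge|\nabla v(t)|^2-|\nabla v(t-h)|^2$. Thus $v=0$, and Proposition~\ref{prop:appro} is proved.\qed

\begin{remark}
The residual stiffness decays quickly in time for a specific reason. The energy stored in it is then dissipated at the rate $1/\eta$, which gives the last bound in \eqref{bounds}. This prevents elastic energy from hiding in the broken set as $\eta\to0$. It is what allows us to start \eqref{enin} from a.e.~time $s$ with the actual energy \eqref{energy}.
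\end{remark}

\begin{remark}
The restriction $d=2$ is essential to our proof of Theorem~\ref{thm:main}. In three dimensions, a thin broken tube has arbitrarily small Dirichlet energy and can cross every sphere around a point, so Lemma~\ref{lem:circle} has no counterpart. The pointwise flow rule after complete damage remains open for $d\ge3$. Uniqueness after complete damage remains open also for $d=2$.
\end{remark}

\end{document}
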